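# A Short Proof of the Single-Exponential Vital Linkage Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavallaro, Gorsky, Kreutzer, Thilikos, and Wiederrecht proved that a graph with a vital linkage on $k$ terminals of bidimensionality $b$ has treewidth at most $\mathbf{poly}(k)\cdot 2^{\mathbf{poly}(b)}$. Their proof passes through the Graph Minor Structure Theorem and a long analysis of vortices and apices. We give a short proof of the same bound that needs only a flat wall. At polynomial cost, we reduce to a grid with a matching attached to its boundary. The structure of this matching then follows from the Erdős–Szekeres theorem.

## 1 Introduction

The algorithm of Robertson and Seymour for $k$-Disjoint Paths [RS95] deletes irrelevant vertices until the treewidth is small. The procedure is easy to describe. Its correctness, however, rests on the Vital Linkage Theorem [RS09], one of the hardest results of the Graph Minors Series.

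### 1.1 The Linkage Function

A *linkage* is a set of disjoint paths. The ends of the paths are its *terminals*, and the way it pairs them is its *pattern*. A linkage is *vital* in $G$ if it spans $V(G)$ and no other linkage in $G$ has the same pattern. Robertson and Seymour showed that the treewidth of $G$ is then at most $\ell(k)$, where $k$ is the number of terminals.

Kawarabayashi and Wollan [KW10] found a proof that avoids the structure theorem, with a bound estimated to be at least triple exponential. Single-exponential bounds were obtained for planar graphs [AKK+17] and for surfaces [Maz13], and exponential growth is unavoidable [AK19]. Finally, Cavallaro et al. [CGK+26] proved $\ell(k)\in2^{\mathbf{poly}(k)}$, using the polynomial Local Structure Theorem for annotated graphs [GSW25, GPW26]. They also identified the parameter responsible for the exponential growth.

### 1.2 Our result

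For $R\subseteq V(G)$, an *$R$-minor* of $G$ is a minor with a model in which every branch set meets $R$. The *bidimensionality* $\mathsf{bidim}(G,R)$ is the largest $b$ such that the $(b\times b)$-grid is an $R$-minor. We give a new proof of the main result of [CGK+26], which is Theorem 1.2 there.

**Theorem 1.1.** *There is a function $\beta(k,b)\in\mathbf{poly}(k)\cdot2^{\mathbf{poly}(b)}$ with the following property. If $G$ has a vital linkage with terminal set $T\subseteq R\subseteq V(G)$, then $\mathsf{tw}(G)\le\beta(|T|,\mathsf{bidim}(G,R))$.*

Our proof replaces Sections 4–9 of [CGK+26] and uses none of their lemmas. The later sections of that paper apply the theorem as a black box to folios and algorithms. We do not reprove those applications.

### 1.3 Proof overview

**A clean grid.** We first find $N$ subpaths of the linkage that are the columns of a grid whose rows meet no other part of the linkage. Inside a flat wall, we count how often the linkage crosses each of many concentric cycles. If this number is nearly constant over some range, the grid is there. Otherwise it grows exponentially, and we can afford to build the grid one column at a time.

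**Chords.** After contractions, the rest of the linkage is a matching on the ends of the columns. These ends split into $\mathbf{poly}(b)$ intervals. Each interval is either matched in parallel to another one, or is *shallow*, meaning that few matching edges leave any part of it.

**Two reroutings.** A pumping argument shows that the shallow intervals are short in total, so we can make all their vertices terminals. What remains is a disc with few strips, where a topological lemma bounds $N$.

**Earlier ideas.** Pumping goes back to [RS09, (2.5)], and reducing to paths that traverse the linkage is the strategy of [KW10]. The minimal choice of cycles is close to the cheap linkages of [AKK+17]. Extracting a grid or a complete bipartite minor from copies of a tree is familiar from proofs of the Grid Theorem, such as [GJ16]. Cliques are built from crosses and jumps as in [RS95, KTW18]. Cutting thin strips one at a time comes from [GHR18, Maz13]. The treatment of cliques, and the plan of turning the vortex-like part into terminals, follow [CGK+26]. Our contributions are the polynomial reduction to a clean grid and the direct analysis of its chords.

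### 1.4 Organisation

Section 2 states the imported results and Section 3 contains three rerouting lemmas. Section 4 finds the grid, Sections 5–7 bound its size, and Section 8 concludes the proof.

## 2 Preliminaries

Throughout, $\mathcal L$ is a vital linkage in $G$. A *strand* is a subpath of one of its paths.

**Observation 2.1.**

1. *Any family of disjoint strands is vital in the subgraph it induces. In particular, the paths of $\mathcal L$ are induced.*
2. *Deleting an edge outside $\mathcal L$, or contracting an edge of $\mathcal L$, preserves vitality.*

In each case, a second linkage in the smaller graph would extend or lift to a second linkage in $G$.

We import four results. The first two concern cliques.

**Proposition 2.2** ([RS95, (6.1)]). *If $G$ has a $K_{3q+1}$-minor and $Z\subseteq V(G)$ has at most $q$ vertices, then there is a vertex $v\notin Z$ such that every pattern on $Z$ realised in $G$ is also realised in $G-v$.*

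**Proposition 2.3** ([PTW25], for one colour). *Let $T\subseteq V(G)$, and let a model of $K_t$ with $t\ge3z$ be given. Then either $K_z$ is a $T$-minor of $G$, or there is a set $S$ with $|S|<z$ such that the component of $G-S$ containing the branch sets that avoid $S$ is disjoint from $T$.*

**Flat walls.** A wall $W$ is *flat* in $G$ if there is a separation $(X,Y)$ with $V(W)\subseteq Y$ such that:

- $X\cap Y$ lies on the outer cycle of $W$ and contains its pegs, that is, the degree-two vertices of the underlying elementary wall.
- $G[Y]$ is a union of edge-disjoint *cells*. Each cell is assigned a subdisc of a disc $\Delta$, and at most three of its vertices, its *nodes*, are placed on the boundary of that subdisc.
- Distinct cells, and their subdiscs, meet only in nodes. The vertices of $X\cap Y$ are nodes on the boundary of $\Delta$.

**Proposition 2.4** (Flat Wall Theorem [KTW18], with [CC16]). *There is a polynomial $f$ such that every $K_t$-minor-free graph $G$ with $\mathsf{tw}(G)\ge f(t,r)$ has a set $A$ of at most $12288t^{24}$ vertices and an $r$-wall that is flat in $G-A$.*

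**Curves.** A *boundary curve* of a surface is a simple curve that meets the boundary exactly in its two ends.

**Proposition 2.5** ([GHR18, Theorem 1.3]). *Let $\mathcal P$ be a set of $q$ disjoint boundary curves and $\mathcal M$ a set of $g$ disjoint boundary curves in a surface $\Sigma$. Suppose they have no common ends and $\Sigma-\bigcup\mathcal M$ is connected. Then some homeomorphism of $\Sigma$ fixing the boundary pointwise maps $\mathcal P$ to curves that meet $\mathcal M$ in at most $(3^g-1)q$ points.*

## 3 Three ways to reroute

**Lemma 3.1.** *If the terminal set $T$ of $\mathcal L$ satisfies $\mathsf{bidim}(G,T)\le b$, then $G$ has no $K_t$-minor for $t=8(b+1)^2$.*

*Proof.* Suppose it has one, and let $z=(b+1)^2$. As $K_z$ is not a $T$-minor, Proposition 2.3 gives a set $S$ with $|S|<z$ and a terminal-free component of $G-S$ with a $K_{7z}$-minor. On this component $\mathcal L$ induces a vital linkage with at most $2z$ terminals. This contradicts Proposition 2.2. ∎

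Consider a family of disjoint oriented strands with vertex set $U$. A *cut* is a set $Y$ with exactly one vertex on each strand, such that no edge of $G[U]$ joins a vertex before $Y$ to a vertex after $Y$. The family is *rigid* if every vertex of $U$ lies in a cut.

**Lemma 3.2** (Pumping). *Let $S_1,\dots,S_j$ be disjoint oriented strands, and let $v_x^0,\dots,v_x^{j!}$ be vertices of $S_x$ in this order, not necessarily distinct. Then for some $r\in[j!]$ the strands $S_x[v_x^{r-1},v_x^r]$, $x\in[j]$, form a rigid family.*

*Proof.* Let $U_r$ be the vertex set of the $r$th family and let $X_r=\{v_1^r,\dots,v_j^r\}$. Suppose that, for every $r$, there are $j$ disjoint $X_{r-1}$–$X_r$ paths in $G[U_r]$ that miss a vertex of $U_r$. They define a permutation $\pi_r$ of $[j]$.

Two of the products $\pi_r\cdots\pi_1$, $0\le r\le j!$, coincide, say those for $r_1<r_2$. Concatenating the paths for $r_1<r\le r_2$ joins $v_x^{r_1}$ to $v_x^{r_2}$ for every $x$ and misses a vertex. This contradicts Observation 2.1.

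So for some $r$, no graph $G[U_r]-v$ contains $j$ such paths. By Menger's theorem, each $v\in U_r$ lies in a set of at most $j$ vertices separating $X_{r-1}$ from $X_r$ in $G[U_r]$. Such a set is a cut. ∎

**Lemma 3.3.** *Every matching of $4m$ edges between disjoint strands $S$ and $S'$ contains $m$ edges whose ends occur in the same order on both strands, for a suitable orientation of $S'$.*

*Proof.* Split each strand into two halves containing $2m$ ends each. Orient $S'$ so that at least $m$ edges join the two first halves. Equally many then join the two second halves.

Two edges in opposite orders allow $S$ and $S'$ to exchange their tails. If both groups contained such a pair, exchanging twice would give a second linkage with the same pattern. So one group is as required. ∎

## 4 Finding a clean grid

Let $F$ be a tree. An *$F$-ladder of length $m$* is a family of disjoint strands $S_x$, $x\in V(F)$, each divided into consecutive *blocks* $S_x^1,\dots,S_x^m$, such that an edge outside $\mathcal L$ joins $S_x^i$ to $S_y^i$ for all $xy\in E(F)$ and $i\in[m]$. The $i$th blocks form the $i$th *slice*. Let $P_N$ be the path on $N$ vertices.

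**Theorem 4.1.** *There is a polynomial $f'$ such that the following holds for $N\ge t\ge3$. If $G$ is $K_t$-minor-free, $\mathcal L$ has at most $k$ terminals, and $\mathsf{tw}(G)\ge f'(k,t,N)$, then $G$ has a $P_N$-ladder of length $3N$.*

### 4.1 Growing a ladder

**Lemma 4.2.** *Let $G$ have maximum degree at most $4$, let $\mathcal L$ have at most $k$ paths, and put $\gamma=64n^2(k+n)\,n!$. Suppose there are $2n$ disjoint connected subgraphs and $m\gamma^n$ disjoint strands, called seeds, each meeting all of these subgraphs. Then $G$ has an $F$-ladder of length $m$ for some tree $F$ on $n$ vertices.*

*Proof.* For $j=1,\dots,n$ we construct a ladder with $j$ strands and length $m\gamma^{n-j}$, in which every block of the first strand contains a seed. For $j=1$, take a path of $\mathcal L$ containing the most seeds.

Suppose we have an $F$-ladder with $j<n$ strands and length $m'\gamma$. Lemma 3.2 gives a rigid family of substrands whose vertex set $U$ contains $64n^2(k+n)m'$ consecutive slices. Group these slices into *batches* of $4n$.

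*Claim. Every batch has an edge to $G-U$ that is not in $\mathcal L$.*

Number the slices of the batch from $1$ to $4n$. If $xy\in E(F)$, then a cut meets $S_x$ and $S_y$ in equal or consecutive slices, since otherwise an edge in an intermediate slice would cross it. Hence a cut $Y^-$ through a vertex of slice $n$ lies strictly between slices $1$ and $2n$. Likewise, a cut $Y^+$ through a vertex of slice $3n$ lies strictly between slices $2n$ and $4n$.

Let $M$ be the set of vertices of $U$ after $Y^-$ and before $Y^+$. One of the $2n$ connected subgraphs avoids $Y^-\cup Y^+$. It meets a seed in slice $2n$, which is in $M$, and a seed in slice $1$, which is not. So it has an edge from $M$ to a vertex outside $M\cup Y^-\cup Y^+$. As $Y^-$ and $Y^+$ are cuts, this vertex is not in $U$ and the edge is not in $\mathcal L$. This proves the claim.

Choose one such edge for each of the $16n(k+n)m'$ batches. Since $\mathcal L-U$ has at most $k+n$ components, $16m'$ of these edges join the same strand $S_x$ to the same component $S'$. By the degree bound, $4m'$ of them form a matching. By Lemma 3.3, $m'$ of those occur in the same order on $S_x$ and $S'$.

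Restrict the ladder to $U$, and merge its slices into $m'$ slices, each incident with one of these edges. Then add $S'$ as a new neighbour of $S_x$. ∎

### 4.2 A planar nest

A *nest of order $s$* consists of a plane subgraph $D\subseteq G$ and disjoint cycles $C_1,\dots,C_s$ of $D$, each inside the previous one. We require that every vertex of $D$ on or inside $C_1$ is incident with two edges of $\mathcal L$, both in $D$.

**Lemma 4.3.** *If $G$ is $K_t$-minor-free and $\mathcal L$ has at most $k$ terminals, then treewidth at least a suitable polynomial in $k,t,s$ forces a nest of order $s$.*

*Proof.* Take $A$ and a flat $r$-wall $W$ in $G-A$ from Proposition 2.4, with separation $(X,Y)$. Let $T^+$ consist of the terminals and the neighbours of $A$ along $\mathcal L$. A cell is *spoilt* if one of its non-nodes is in $T^+$.

Every other cell can be drawn in its subdisc. Indeed, each of its non-nodes lies on a maximal strand of the cell, and this strand ends in two nodes. As there are at most three nodes, there is at most one such strand. So the cell is either a subgraph of a triangle, or an induced path between two nodes together with at most one further node.

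Deleting the non-nodes of the spoilt cells from $G[Y]$ therefore leaves a graph $D$ drawn in $\Delta$. *Mark* the vertices of $T^+$ and the nodes of spoilt cells. At most $q=4(k+2|A|)$ vertices are marked. Every unmarked vertex of $D-X$ has two edges of $\mathcal L$, both in $D$.

For a suitable $r\in O((q+1)s)$, some subwall $W'$ avoids the marked vertices and the outer cycle of $W$, and is large enough to contain $q+2$ disjoint subwalls with $s$ concentric cycles each. Three vertices cannot separate $W'$ from the pegs, so $W'$ does not lie in a spoilt cell. Thus $W'\subseteq D$.

A wall embeds uniquely in the sphere, so these $q+2$ subwalls occupy disjoint discs. One of the discs contains neither a marked vertex nor the exterior of $\Delta$. Its concentric cycles form a nest. ∎

Fix $D$ and choose the nest with as few edges outside $\mathcal L$ as possible. A *contact* is a component of some $C_i\cap\mathcal L$. The contacts cover the cycles, and $\mathcal L$ continues each contact at both ends, either inwards or outwards. A *link* is a strand drawn inside $C_1$ that meets the cycles only in its two ends.

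**Lemma 4.4.** *Every link joins two consecutive cycles, and no contact is continued inwards at both ends.*

*Proof.* A link with both ends on $C_i$ can replace one of the two subpaths of $C_i$ between its ends so that the cycles remain a nest. The replaced subpath has an edge outside $\mathcal L$, because $\mathcal L$ contains no cycle. This contradicts our choice and proves the first assertion.

Now suppose a contact on $C_i$ is continued inwards at both ends, with $i$ maximal. Then $i<s$, and its two links reach different contacts on $C_{i+1}$. The resulting strand and a subpath $P$ of $C_{i+1}$ bound a disc between the two cycles.

Since the paths of $\mathcal L$ are induced, $P$ contains a third contact. A link leaving this contact outwards would be trapped in the disc and would return to $C_{i+1}$. So the third contact is continued inwards at both ends, contrary to the choice of $i$. ∎

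Consequently, the links between $C_i$ and $C_{i+1}$ continue outwards along disjoint strands, each meeting each of $C_i,\dots,C_1$ in exactly one contact.

### 4.3 Proof of Theorem 4.1

Let $h=3N$, $n=tN$, and $Z=h\gamma^n$, with $\gamma$ as in Lemma 4.2. Take a nest as above of order
$$s=2n+1+hN\lceil\log_2Z\rceil .$$
This is polynomially bounded in $k,t,N$. Let $a_i\ge1$ be the number of links between $C_i$ and $C_{i+1}$.

Fix $i$ with $i+h<s$ and consider the annulus between $C_{i+1}$ and $C_{i+h}$. It is crossed by $a_{i+h}$ strands, the *legs*, which continue the links between $C_{i+h}$ and $C_{i+h+1}$. All other contacts in the annulus lie on *bumps*, which come from $C_i$ and return to it without reaching $C_{i+h+1}$. There are $(a_i-a_{i+h})/2$ bumps.

The legs divide the annulus into $a_{i+h}$ sectors, and each bump meets exactly one of them. In a sector without a bump, each of the $h$ cycles joins the two bounding legs by an edge.

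Inside $C_{i+h}$, the linkage pairs up the legs without crossings, so it joins two consecutive legs. As its paths are induced, the sector between these two legs contains a bump. Hence there are two possibilities:

- Some $N-1$ consecutive sectors have no bump. Their $N$ legs form the desired ladder.
- There are at least $a_{i+h}/N$ bumps, so $a_i\ge(1+2/N)\,a_{i+h}$.

We may assume that the second holds for every $i$. Then $a_{2n}\ge Z$, so there are $Z$ disjoint strands that each meet all of $C_1,\dots,C_{2n}$. Applied to $\mathcal L\cup C_1\cup\dots\cup C_{2n}$, Lemma 4.2 gives an $F$-ladder of length $h$ with $|V(F)|=tN$.

In each slice, the blocks belonging to non-leaves of $F$ form a connected set. If $F$ had $t$ leaves, their strands and $t$ of these sets would form a model of $K_{t,t}$, which has a $K_t$-minor. So $F$ has fewer than $t$ leaves, and therefore contains $P_N$. ∎

## 5 What do the chords look like?

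A *chord grid of width $N$* is a grid with $N$ columns and $3N$ rows, together with a matching on the $2N$ ends of the columns, such that the columns and the matching form a vital linkage. We call the ends of the columns *points* and the matching edges *chords*. Matched points are *partners*, and the unmatched points are the terminals.

In Sections 5–7 we set
$$t=8(b+1)^2,\qquad w=t+1,\qquad u=w+4,\qquad d=2(2w+1)^2 .$$
We fix a $K_t$-minor-free chord grid $H$ of width $N\ge d$. It has at most $k$ terminals, and their bidimensionality is at most $b$. We again denote its linkage by $\mathcal L$.

An *interval* is a set of consecutive points on the top side or on the bottom side. Consecutive points lie on different paths of $\mathcal L$, since these paths are induced. An interval is

- *regular* if all its points have partners and consecutive points have consecutive partners;
- *shallow* if, for each of its subintervals, at most $d$ chords have exactly one end in that subinterval.

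**Theorem 5.1.** *The points can be partitioned into at most $p\in O(t^{10})$ intervals, each of which is regular or shallow.*

### 5.1 Sites

On each side of the grid, the nearest $u$ rows form the *margin*, and the next $w$ rows are the *lanes* $1,\dots,w$. The *stem* of a point is the part of its column in the margin, and its *port* is the other end of the stem. For a set $K$ of points, let $H_K$ be the subgraph induced by their stems. Up to $u$ nested pairs of points can be joined by disjoint *turns* in the margin, where the $i$th pair from the inside uses the $i$th row.

A *site* has a *support* $K$, which is a union of at most two intervals. One of these is its *base*. The site consists of disjoint paths in $H_K$ that form a shield and a core. The *shield* has $w$ paths, the $i$th joining ports $x_i$ and $y_i$ of the base, where
$$x_1<\dots<x_w<y_w<\dots<y_1 .$$
The *core* uses ports between $x_w$ and $y_w$, and is of one of three kinds:

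- **(T)** a path from a port to a terminal;
- **(X)** two paths joining ports $z_1$ to $z_3$ and $z_2$ to $z_4$, where $z_1<z_2<z_3<z_4$;
- **(J)** a path from a port to a point whose partner, the *target*, lies outside $K$.

**Lemma 5.2.** *There are no $\nu=36t^2$ sites with pairwise disjoint supports.*

*Proof.* Otherwise we may assume that $6t^2$ such sites are of the same kind and have their bases on the top side. Follow the top lanes from left to right.

At a site we can *expose* any lane $j$. For each $i<j$, lane $i$ climbs column $x_i$, follows the $i$th shield path, and descends column $y_i$. The lanes remain disjoint, and lane $j$ can now reach the ports of the core. Consecutive lanes are still adjacent in column $x_1$.

*Kind (T).* Take $b+1$ consecutive groups of $b+1$ sites. In each group, expose each of the lanes $1,\dots,b+1$ once and attach it to the terminal of that site. Cutting the lanes between the groups gives a $((b+1)\times(b+1))$-grid with a terminal in every branch set. This is a contradiction.

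*Kind (X).* After exposing lane $j$, we can exchange the paths in lanes $j$ and $j+1$. The first climbs at $z_1$ and descends at $z_3$ to lane $j+1$. The second climbs at $z_2$ and descends at $z_4$ to lane $j$. With $\binom t2$ such exchanges we reverse the order of $t$ paths. Any two of them are adjacent at the site where they are exchanged, so they form a model of $K_t$.

*Kind (J).* Each target lies in at most one support, and digraphs of out-degree at most one are $3$-colourable. So we can keep $2t^2$ sites, none of whose targets lies in the support of a kept site. We keep $t^2$ of these with targets on the same side.

Let $P$ be lane $1$ of that side, diverted along every shield if the side is the top. Every target is joined to $P$ by its column. Cut $P$ into $t$ subpaths that receive $t$ targets each. At the $t$ sites belonging to one subpath, expose the lanes $2,\dots,t+1$, one per site, and attach them to the targets through the cores. This gives a model of $K_{t,t}$, again a contradiction. ∎

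**Lemma 5.3.** *Let $r=4u+2$.*

1. *An interval containing $2w+2$ pairwise crossing or pairwise nested chords contains the support of a site.*
2. *Let $c_1,\dots,c_r$ be chords between disjoint intervals $I$ and $J$, whose ends occur in this order along $I$ and along $J$, suitably oriented. Suppose the subinterval of $I$ from $c_{2u+1}$ to $c_{2u+2}$ is not regular. Then the two intervals spanned by $c_1,\dots,c_r$ contain the support of a site.*

*Proof.* First let the chords $a_ia_i'$ cross pairwise, with $a_1<\dots<a_{2w+2}<a_1'<\dots<a_{2w+2}'$. For $i\in[w]$, join $a_i'$ to $a_{2w+3-i}$ by a turn. This produces a shield whose $i$th path runs from $a_i$ to $a'_{2w+3-i}$. The two remaining chords form a core of kind (X).

In the other two cases we define ordered sets $K_0\subseteq K_1\subseteq K_2$ of points with the following property.

> $(\ast)$ For $a\in\{0,1\}$ and any set of at most four points of $K_a$, there are disjoint paths in $H_{K_{a+1}}$ that form a shield and join these points, in order, to ports under the shield.

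For nested chords $c_1,c_2,\dots$, listed from the outside, let $K_2,K_1,K_0$ be the intervals spanned by $c_1,c_{w+1},c_{2w+1}$. Then $(\ast)$ is witnessed by stems and chords.

In case 2, let $K[i,i']$ be the union of the two intervals spanned by $c_i,\dots,c_{i'}$. Order it forwards along $I$ and then backwards along $J$. Put
$$K_0=K[2u+1,2u+2],\qquad K_1=K[u+1,3u+2],\qquad K_2=K[1,r].$$
To verify $(\ast)$ for $K[i,i']$, let the given points in $I$ use their own stems. Let $q_1,\dots,q_l$ be the given points in $J$, in the order of $J$. Join them by nested turns to $c_{i'+l},\dots,c_{i'+1}$, and follow these chords back to $I$. Around these turns, join the ends in $J$ of $c_{i-4-j}$ and $c_{i'+4+j}$ for $j\in[w]$. This gives the shield.

Now suppose there is no site. By $(\ast)$, every point of $K_0$ has a partner in $K_1$, and no two chords within $K_1$ cross. In particular, the chords bounding $K_0$ are not crossed. So the chords pair up the points of $K_0$ without crossings.

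No chord then has both ends in the same interval of $K_0$, because a shortest such chord would join consecutive points. For nested chords this is absurd. In case 2 it implies that $I\cap K_0$ is regular, a contradiction. ∎

### 5.2 Proof of Theorem 5.1

On each side, repeatedly split off the shortest initial interval that contains $2w+2$ pairwise crossing or pairwise nested chords. By Lemmas 5.2 and 5.3, this happens fewer than $\nu$ times in total. Separate the last point from each of these intervals. We obtain at most $2\nu$ intervals, the *parts*, none of which contains such a family.

By the Erdős–Szekeres theorem, at most $(2w+1)^2$ chords with both ends in a part pass over any given position. Therefore a subinterval of a part $I$ is shallow if it contains no end of a chord leaving $I$.

Call a subinterval of $I$ *troubled* if it is not regular and contains an end of a chord leaving $I$. Suppose $I$ has $2\nu(2\nu r)^2$ disjoint troubled subintervals, and choose a leaving chord from each. Then $(2\nu r)^2$ of these chords end in the same part $J$. By the Erdős–Szekeres theorem, $2\nu r$ of those are monotone.

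Keep every second one, so that a whole troubled interval lies between any two kept chords. Divide the kept chords into $\nu$ consecutive groups of $r$. Lemma 5.3 yields $\nu$ sites with disjoint supports, contradicting Lemma 5.2.

Splitting off shortest troubled initial intervals and their last points, as before, now partitions $I$ into at most $4\nu(2\nu r)^2$ intervals. Each is a single point or is not troubled, and so is regular or shallow. Thus we may take $p=32\nu^4r^2$. ∎

## 6 Shallow intervals are short

A *strip* is the set of chords leaving a regular interval. Put
$$g=p(d+1),\qquad e=2d,\qquad m=2\cdot e!+1,\qquad n_0=(2e+1)m^{e+1}.$$

**Theorem 6.1.** *There is a set $\Theta$ of at most $(3g+4k)n_0$ points that contains all terminals and is closed under taking partners, such that the chords outside $\Theta$ form at most $g$ strips.*

We first rule out a long bundle of strands with few chords across every position.

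**Lemma 6.2.** *Assign to each column a value in $\{0,\dots,n\}$, so that columns containing terminals have value $0$ and some $n$ consecutive columns have the values $1,\dots,n$ in order. Suppose that, for every $i$, at most $e$ chords join a column of value less than $i$ to a column of value at least $i$. Then $n<n_0$.*

*Proof.* Suppose $n\ge n_0$, and give each vertex the value of its column. Let $Q\subseteq[n]$ be a range of consecutive values. A *$Q$-passage* is a strand that starts below $Q$, ends above $Q$, and has all its inner vertices in $Q$. The $Q$-passages begin and end with chords, so they are disjoint. Their number $\lambda(Q)$ is at most $e$. If $Q'\subseteq Q$, then every $Q$-passage contains a $Q'$-passage.

Start with the range $[n_0]$. Divide the current range into $m$ equal ranges, and move to one with larger $\lambda$ whenever this is possible. After at most $e$ moves we reach $Q=Q_1\cup\dots\cup Q_m$ with
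$$|Q_i|\ge2e+1\quad\text{and}\quad\lambda(Q_i)=\lambda(Q)=:j\quad\text{for all } i .$$
So every $Q_i$-passage lies in a $Q$-passage, and every $Q$-passage contains exactly one $Q_i$-passage.

Every vertex $v$ with value in $Q_2\cup\dots\cup Q_{m-1}$ lies on a $Q$-passage. To see this, follow $\mathcal L$ from $v$ until the value leaves $Q$, which happens because terminals have value $0$. This walk contains a $Q_1$-passage or a $Q_m$-passage. The $Q$-passage containing it also contains $v$.

Let $v_x^r$ be the first vertex above $Q_{2r+1}$ on the $x$th $Q$-passage, for $0\le r\le j!$. After $v_x^r$ this passage never returns to $Q_{2r}$, since it would otherwise contain two $Q_{2r+1}$-passages. Hence the strands from $v_x^{r-1}$ to $v_x^r$, $x\in[j]$, contain all vertices with value in $Q_{2r}$. By Lemma 3.2, these strands form a rigid family for some $r$.

This family contains $2e+1>2j$ consecutive columns, so three of them lie on one strand. Take a cut through a vertex of the middle one along that strand. The other two columns lie before and after the cut. But they are joined by $3N>j$ disjoint rows within the family, and one of these rows avoids the cut. This is a contradiction. ∎

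We also use the following remark. Suppose $\sigma$ pairs up points that are joined by strands, and maps consecutive points of an interval $I$ to consecutive points. Then

> $(\ast\ast)$ $\sigma(I)$ is an interval disjoint from $I$.

Indeed, if $x$ and $\sigma(x)$ both lay in $I$, then $\sigma$ would reverse the interval between them. It would then fix a point or pair two consecutive points, and both are impossible.

*Proof of Theorem 6.1.* Let $\Theta$ consist of the points in the shallow intervals of Theorem 5.1, together with their partners. At most $pd$ partners are added, so $\Theta$ is a disjoint union of at most $g$ shallow intervals. The other points form at most $g$ maximal regular intervals. By $(\ast\ast)$, the chords match these intervals in pairs. It remains to bound $|\Theta|$.

Deleting the chords on $\Theta$ breaks $\mathcal L$ into *segments*, which pair up the points of $\Theta$. A *gap* is a pair of consecutive points. It is *good* if it contains no terminal and lies within one of our at most $2g$ intervals. At most $2g+2k$ gaps are bad.

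From a good gap in $\Theta$, follow the two columns to the opposite gap. If that gap is good and outside $\Theta$, follow its two chords to another good gap and repeat. The walk runs along two segments, and stops at a bad gap or at a good gap in $\Theta$. It can be retraced from its end, so at most $2g+2k$ starting gaps lead to bad gaps.

Thus $\Theta$ splits into at most $3g+4k$ intervals in which every gap is good and leads to a good gap of $\Theta$. Let $x_1,\dots,x_n$ be one of them, with $n\ge2$. The other ends $y_1,\dots,y_n$ of their segments are consecutive non-terminal points of one shallow interval. By $(\ast\ast)$, the $n$ segments are distinct.

Give the value $i$ to the columns of the $i$th segment and the value $0$ to all other columns. A chord from a value at least $i$ to a smaller value leaves $\{x_i,\dots,x_n\}$ or $\{y_i,\dots,y_n\}$. There are at most $2d=e$ such chords. Lemma 6.2 gives $n<n_0$, as required. ∎

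## 7 A disc with few strips

**Theorem 7.1.** *With $\Theta$ as in Theorem 6.1, we have $N\le3^{g^2}|\Theta|$.*

Draw the grid in a disc with the points on its boundary.

**Lemma 7.2.** *Every non-crossing matching of some of the points is realised by disjoint paths in the grid.*

*Proof.* Join a pair of top points at distance $i$ along their columns and the $i$th row. Do the same from the bottom side. The remaining pairs join top points $x_1<\dots<x_l$ to bottom points $y_1<\dots<y_l$, and none of these points is enclosed by a pair on its own side.

Route these pairs down their columns, and use one of the $N$ middle rows for each pair to move sideways. First move the pairs with $y_i<x_i$, from left to right. Then move the others, from right to left. In this order, no move meets another path. ∎

*Proof of Theorem 7.1.* Let the strips have $w_1\le\dots\le w_{g'}$ chords, where $g'\le g$. Delete the chords on $\Theta$ and those of the first $i$ strips. By Observation 2.1, what remains of $\mathcal L$ is a vital linkage $\mathcal L_i$ in the remaining graph. It has
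$$q_i=|\Theta|/2+w_1+\dots+w_i$$
paths. In particular, $q_{g'}=N$.

For each remaining strip, attach a possibly twisted band to the disc and draw the chords of the strip along it. Then $\mathcal L_i$ is a set of $q_i$ disjoint boundary curves in the resulting surface. Let $\mathcal M$ contain one curve across each band. Cutting along $\mathcal M$ leaves the surface connected.

By Proposition 2.5, there are disjoint curves with the pattern of $\mathcal L_i$ that meet $\mathcal M$ at most $(3^g-1)q_i$ times. After an isotopy, they meet the bands only in that many parallel traversals.

Suppose $w_{i+1}>(3^g-1)q_i$. Then we can slide all traversals onto chords, leaving some chord unused. Within the disc, the curves now form a non-crossing matching of points, which Lemma 7.2 realises in the grid. This gives a second linkage with the pattern of $\mathcal L_i$, a contradiction.

Hence $q_{i+1}=q_i+w_{i+1}\le3^gq_i$ for all $i<g'$, and the theorem follows. ∎

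## 8 The Vital Linkage Theorem

*Proof of Theorem 1.1.* Let $k=|T|$ and $b=\mathsf{bidim}(G,R)$, so that $\mathsf{bidim}(G,T)\le b$. With the constants of Sections 5 and 6, put
$$N=3^{g^2}(3g+4k)n_0+1,\qquad\beta(k,b)=f'(k,t,N).$$
We have $t\in O((b+1)^2)$, $g\in O(t^{12})$, and $\log n_0\in O(t^4\log t)$. As $f'$ is a polynomial,
$$\beta(k,b)\in\mathbf{poly}(k)\cdot2^{O((b+1)^{48})}.$$

Suppose $\mathsf{tw}(G)>\beta(k,b)$. By Lemma 3.1, $G$ is $K_t$-minor-free. By Theorem 4.1, it has a $P_N$-ladder of length $3N$.

Keep one edge between corresponding blocks of consecutive strands, and delete all other edges outside $\mathcal L$. Delete the paths of $\mathcal L$ that miss the ladder, and contract every block to a vertex. Contract each piece of $\mathcal L$ between two strands of the ladder to a single edge. Contract each piece leading to a terminal into the end of its column.

By Observation 2.1, the result is a chord grid $H$ of width $N$. It is a minor of $G$, and each of its terminals contains a vertex of $T$. So $H$ is $K_t$-minor-free and has at most $k$ terminals, of bidimensionality at most $b$. Theorems 6.1 and 7.1 now give $N\le3^{g^2}(3g+4k)n_0$, contrary to the choice of $N$. ∎

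## 9 Conclusion

Since $\mathsf{bidim}(G,T)\le\sqrt{|T|}$, we recover $\ell(k)\in2^{\mathbf{poly}(k)}$, in the explicit form $2^{O(k^{24})}$. We have not tried to optimise the exponent. It is governed by the number of intervals in Theorem 5.1 and by the factor $3^{g^2}$ in Theorem 7.1.

Two questions remain. Is $\ell(k)\in2^{O(k)}$, as in the planar case? And does the argument extend from disjoint paths to disjoint trees, which arise in rooted minors when many roots share a branch set?
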